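# A one-step proof that the fiducial distribution determines equivariant risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taraldsen and Lindqvist (2013) proved that a fiducial distribution determines the risk of every equivariant rule in a group model, whether or not the group has an invariant measure. A shorter proof is given here. One group element moves a simulated observation onto the actual one and moves the true parameter onto a fiducial sample. The sampling loss and the fiducial loss are therefore the same random variable. Constancy of the risk and ancillarity of the maximal invariant are not needed as preliminary steps. The same identity covers nonfree actions, randomized rules, transitive parameter spaces and loops.

*Key words:* Fiducial distribution, equivariance, conditional risk, coupling.

## 1. Introduction

A fiducial distribution, in the sense of Fisher (1930), is a probability law for a parameter obtained without a prior. Its use in optimal estimation goes back to Pitman (1939), and its formulation for transformation groups to Fraser (1961, 1968). Hora and Buehler (1966) related fiducial expectations to the risk of equivariant estimators by means of Haar measure. Taraldsen and Lindqvist (2013, Theorem 1) showed that no invariant measure is required. Their theorem is the subject of this note.

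The idea is most easily seen when the observation and the parameter both belong to a group $G$. Let $X=\theta U$, where $U$ has a known law. The fiducial variable for an observed value $x$ is $\Theta^x=xU^{-1}$. Consider the random group element $g=xX^{-1}$, which moves $X$ onto $x$. It moves $\theta$ onto

$$g\theta=xU^{-1}\theta^{-1}\theta=\Theta^x .$$

For an invariant loss $\gamma$ and an equivariant rule $\delta$, this gives

$$
\begin{aligned}
\gamma(\theta,\delta(X))&=\gamma(g\theta,\delta(gX)) &&\qquad\text{Symmetry of }\gamma\text{ and }\delta\\
&=\gamma(\Theta^x,\delta(x)) &&\qquad\text{Choice of }g.
\end{aligned}\tag{1}
$$

Equation (1) holds for each outcome separately, so it does not matter that $g$ is random. The mean of the left side is the risk, and the mean of the right side is the fiducial expected loss.

Section 2 shows that this calculation proves the general theorem, and then treats optimal rules and extensions. Section 3 gives two examples. Section 4 compares the argument with earlier ones.

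## 2. Optimal inference

Let a group $G$ with unit $e$ act by measurable maps on a sample space $\Omega_X$, a parameter space $\Omega_\Theta$ and an action space $\Omega_A$. Let $P^\theta$ be the law of the observation $X$, and let $\gamma:\Omega_\Theta\times\Omega_A\to[0,\infty]$ be a measurable loss. The problem is *group invariant* if $X\sim P^\theta$ implies $gX\sim P^{g\theta}$, and $\gamma(g\theta,ga)=\gamma(\theta,a)$ for all $g,\theta,a$.

A *rule* is a measurable map $\delta:\Omega_X\to\Omega_A$. It is *equivariant* if $\delta(gx)=g\delta(x)$ for all $g,x$. Its risk is

$$\rho(\theta,\delta)=E^\theta\gamma(\theta,\delta(X)).$$

A signed loss with a well-defined risk is covered by treating its positive and negative parts separately.

Suppose that $\Omega_\Theta$ is a *principal homogeneous space*, which means that $G$ acts freely and transitively on it. A choice of origin then identifies $\Omega_\Theta$ with $G$, acting on itself by left multiplication. Let $U\sim P^e$. The action on $\Omega_X$ need be neither free nor transitive.

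The following is Definition 3 of Taraldsen and Lindqvist (2013), with its ingredients listed explicitly.

**Definition 1** (Fiducial distribution). Suppose given:

1. a measurable map $\phi$ whose level sets are the orbits $Gx$, that is, a maximal invariant;
2. a regular conditional law $P_y$ of $U$ given $\phi(U)=y$, which gives probability one to the orbit $\phi^{-1}(y)$;
3. for each $x$, a measurable selection $\theta^x:Gx\to G$ with $\theta^x(u)\,u=x$.

The law $Q^x$ of $\Theta^x=\theta^x(U)$ under $P_{\phi(x)}$ is a *fiducial distribution* for the observation $x$.

As in the original theorem, a fiducial distribution is assumed to exist and need not be unique. If its ingredients are available only for $y$ outside a null set, the statements below apply to the remaining orbits. The *fiducial risk* of an action $a$ is

$$r(x,a)=\int\gamma(t,a)\,Q^x(dt).$$

The next paragraph is the entire proof of the theorem.

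*Proof of Theorem 1.* Let $\delta$ be equivariant. Fix $\theta$ and take $X=\theta U$, which has law $P^\theta$. Then $Y=\phi(X)$ is the same random variable as $\phi(U)$, so conditioning on $Y=y$ amounts to using $P_y$. Fix $x$ with $\phi(x)=y$. On the event $U\in Gx$, which has $P_y$-probability one, put $g=\Theta^x\theta^{-1}$. Then $g\theta=\Theta^x$ and $gX=\Theta^xU=x$, so

$$\gamma(\theta,\delta(X))=\gamma(g\theta,\delta(gX))=\gamma(\Theta^x,\delta(x)).\tag{2}$$

Expectation under $P_y$ shows that the conditional risk given $Y=y$ equals $r(x,\delta(x))$. Averaging over $Y=\phi(U)$ gives the risk. ∎

This establishes the result in the following explicit form.

**Theorem 1** (Taraldsen and Lindqvist, 2013). *Consider a group invariant problem whose parameter space is a principal homogeneous space for the group. For every choice of fiducial distribution, every equivariant rule $\delta$ and every $\theta$,*

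$$E^\theta\bigl[\gamma(\theta,\delta(X))\mid Y=\phi(x)\bigr]=r(x,\delta(x))\tag{3}$$

*is a version of the conditional risk, and*

$$\rho(\theta,\delta)=\int r(x,\delta(x))\,P^e(dx).\tag{4}$$

The version on the left of (3) is $\int\gamma(\theta,\delta(\theta u))\,P_{\phi(x)}(du)$, which is a measurable function of $\phi(x)$. Hence $r(x,\delta(x))$ is measurable, constant on orbits and independent of the selection. No measurability of the selection in $x$ is required. The right side of (4) does not contain $\theta$, so constancy of the risk is a consequence. If there is only one orbit, then $\rho(\theta,\delta)=r(x,\delta(x))$ for every $x$.

Consider next the minimization of the risk. Let $\delta^*$ and $\delta$ be equivariant, and let $\delta^*$ have finite risk. The set

$$B=\{x: r(x,\delta(x))<r(x,\delta^*(x))\}$$

is a measurable union of orbits. If $P^e(B)=0$, then (4) shows that $\delta^*$ is at least as good as $\delta$. If $P^e(B)>0$, then the rule equal to $\delta$ on $B$ and to $\delta^*$ elsewhere is equivariant, and (4) shows that it is strictly better than $\delta^*$. This proves the following.

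**Corollary 1.** *An equivariant rule $\delta^*$ with finite risk is optimal among equivariant rules if and only if, for each equivariant rule $\delta$,*

$$r(x,\delta^*(x))\le r(x,\delta(x))\qquad\text{for }P^e\text{-almost all }x.$$

The value of an equivariant rule at $x$ belongs to

$$A_x=\{a\in\Omega_A: ga=a\text{ whenever }gx=x\}.$$

An equivariant rule that minimizes $r(x,\cdot)$ over $A_x$ for almost all $x$ is therefore optimal. If such a rule exists and has finite risk, Corollary 1 shows that every optimal rule has the same property. For a free action on $\Omega_X$ one has $A_x=\Omega_A$. In general the restriction to $A_x$ is necessary, as Section 3.2 shows.

Taraldsen and Lindqvist (2013) give three further versions of their result. Each follows from the same identity.

*Randomized rules.* Take as actions the probability measures $\nu$ on $\Omega_A$, with $G$ acting by image measures. The loss $\int\gamma(\theta,a)\,\nu(da)$ is measurable and invariant. An equivariant randomized rule is an equivariant rule with values in this space, so Theorem 1 applies. This includes rules $\delta(x,V)$ with $\delta(gx,v)=g\delta(x,v)$, where $V$ is independent of the data and has a fixed law.

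*Transitive parameter spaces.* Suppose only that $\Omega_\Theta=G\theta_0$, and take $U\sim P^{\theta_0}$. The fiducial variable is now $\Theta^x=K\theta_0$, where $K$ is the selected solution in $G$ of $KU=x$. Write $\theta=h\theta_0$, take $X=hU$ and put $g=Kh^{-1}$. Then $g\theta=\Theta^x$ and $gX=x$, and the proof is otherwise unchanged.

*Loops.* Let all three spaces equal a measurable loop, that is, a quasigroup with a unit $e$. Let $X=\theta U$, with the law of $U$ fixed, and define $\Theta^x$ by $\Theta^xU=x$. Assume that $\gamma$ is invariant and $\delta$ is equivariant under each bijection $\lambda_t:z\mapsto tz$. Both properties pass to inverses and compositions of these bijections. The map $g=\lambda_{\Theta^x}\lambda_\theta^{-1}$ sends $(\theta,X)$ to $(\Theta^x,x)$, so (2) holds and

$$\rho(\theta,\delta)=E\gamma(\Theta^x,\delta(x)).$$

The map $g=\lambda_x\lambda_U^{-1}\lambda_\theta^{-1}$ sends $(\theta,X)$ to $(xU_r^{-1},x)$, where $UU_r^{-1}=e$. The same formula therefore holds with $xU_r^{-1}$ in place of $\Theta^x$.

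## 3. Examples

The first example identifies the element $g$ in a model without Haar measure. The second shows what happens when the action is not free.

### 3.1. Hilbert space

This model is taken from Taraldsen and Lindqvist (2013, Section 3.3). Let $G$ be a separable Hilbert space, let $X_i=\theta+U_i$ for $i=1,\dots,n$, and let $\gamma(\theta,a)=\|\theta-a\|^2$. One may take

$$\phi(x)=(x_2-x_1,\dots,x_n-x_1),\qquad \Theta^x=x_1-U_1 .$$

The element $g$ is translation by $x_1-X_1$. When $\phi(X)=\phi(x)$, it slides the whole simulated sample onto the observed one and leaves the estimation error unchanged:

$$\delta(X)-\theta=\delta(x)-\Theta^x .$$

Assume $E\|U_1\|^2<\infty$, and let $m(y)$ be a measurable version of $E(U_1\mid\phi(U)=y)$. A mean minimizes expected squared distance, so $\delta^*(x)=x_1-m(\phi(x))$ minimizes $r(x,\cdot)$ for almost all $x$. This rule is equivariant and hence optimal.

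### 3.2. A sign observed with erasures

Let $G=\{-1,1\}$ act by multiplication on $\Omega_X=\{-1,0,1\}$ and $\Omega_A=\mathbb R$, with loss $(\theta-a)^2$. Let $U=0$ with probability $p\in(0,1)$, and $U=1$ otherwise. A maximal invariant is $|x|$.

For $x\ne0$ the fiducial distribution is the point mass at $x$. For $x=0$, both $\Theta^0=1$ and $\Theta^0=-1$ are valid selections. They give $r(0,a)=(1-a)^2$ and $r(0,a)=(1+a)^2$, respectively. The unrestricted minimizer thus depends on the selection. It is also unavailable to an equivariant rule, which must satisfy $\delta(0)=-\delta(0)$.

On $A_0=\{0\}$ the two fiducial risks agree, as Theorem 1 requires. The optimal equivariant rule is $\delta^*(x)=x$, and (4) gives its risk as $p$.

## 4. Discussion

The proof of Taraldsen and Lindqvist (2013) has four stages:

1. Their equations (1a)–(1d) move the parameter from $\theta$ to $e$ and show that the risk is constant.
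2. A separate argument shows that invariant statistics are ancillary.
3. Their equation (6) conditions on the maximal invariant.
4. Their equation (7) moves the parameter from $e$ to $\Theta^x$.

The element $g=\Theta^x\theta^{-1}$ is the product of their two moves. Applying it before any expectation is taken replaces the first and fourth stages by the single identity (2). Loss invariance and equivariance are then each used once instead of twice, and the intermediate risk at $e$ never appears. The second stage is not needed, because the proof stays at one value of $\theta$ and never compares sampling laws for different parameters. Only the conditioning remains, and that is part of the definition of the fiducial distribution. The original proof is already short, and what is claimed here is this further reduction.

The closest precursor known to me is the risk calculation of Taraldsen (2020, Section 3) for the scaled uniform model with quadratic loss. There the true scale is replaced by the fiducial variable inside a conditional expectation, using that the ratio of an equivariant estimator to the scale is a pivot. For the general case that paper refers to the 2013 theorem. Equation (2) makes the corresponding replacement for any group, action and invariant loss. Taraldsen and Lindqvist (2021) restate the optimality theorem in an appendix. I have not examined that appendix, and the comparison above does not cover it.

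The remaining ingredients are classical. With a nonrandom $g$, the first equality in (2) is the usual proof that risk is constant on parameter orbits [Lehmann and Casella (1998), Chapter 3]. Generating the data and the fiducial variable from one error variable is the basis of the models of Fraser (1968) and Dawid and Stone (1982), reviewed by Dawid (2020). Bondar (1972) treated actions that are not exactly transitive, with formulas based on relatively invariant measures. For the constraint that stabilizers place on equivariant maps, see Berk (1967) and Eaton (1989). Improving a rule orbit by orbit, as in Corollary 1, is a technique used by Brewster and Zidek (1974).
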